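\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Rep}{\mathsf{Rep}}
\renewcommand{\Vec}{\mathsf{Vec}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
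\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbN}{\mathbb N}
\newcommand{\act}{\triangleright}
\newcommand{\ot}{\mathbin{\bar\otimes}}

\begin{document}
\title{Bicommutant categories from unitary tensor categories and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques and Penneys showed that the bicommutant of a unitary fusion category, embedded fully faithfully in the bimodules over a factor, is its completion under infinite direct sums.
We prove this for all unitary tensor categories with countably many simple objects, over arbitrary von Neumann algebras, and for all representations, full or not.
The result follows from a necessary and sufficient criterion, which also applies to the representation category of a locally compact quantum group.
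Finally, we show that no bicommutant theorem holds without hypotheses: there is a singly generated tensor category none of whose iterated commutants is its own bicommutant.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In Henriques' categorification of von Neumann algebras \cite{Hen17a}, the role of $B(H)$ is played by the tensor category $\Bim(R)$ of bimodules over a von Neumann algebra $R$.
(All Hilbert spaces in this paper are separable, all von Neumann algebras have separable predual, and $R\neq0$.)
A \emph{representation} of a dagger tensor category $\cT$ is a dagger tensor functor $\alpha:\cT\to\Bim(R)$.
Its commutant $\cT'$ consists of the bimodules equipped with a unitary half-braiding with $\cT$.
We say that $\alpha$ has the \emph{double commutant property} if the canonical functor
\[
\iota:\cT\longrightarrow\cT''
\]
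is an equivalence.
A \emph{bicommutant category} is a bi-involutive tensor category which admits a bi-involutive representation with that property.
In \cite{Hen17a,HP17} the algebra $R$ is required to be a hyperfinite factor; when we use some other algebra, we speak of a bicommutant category \emph{over $R$}.

The main theorem of \cite{HP17} states that $\cC''\simeq\cC\otimes_\Vec\Hilb$ when $\cC$ is a unitary fusion category, $R$ is a factor, and $\alpha$ is fully faithful.
We remove these three hypotheses.
By a \emph{unitary tensor category} we mean a semisimple rigid C*-tensor category with simple unit.
We write $\Hilb(\cC)$ for its completion under countable direct sums, which is $\cC\otimes_\Vec\Hilb$ in the fusion case.

\begin{thmalpha}\label{thm:A}
Let $\cC$ be a unitary tensor category with countably many isomorphism classes of simple objects, let $R$ be any von Neumann algebra, and let $\alpha:\cC\to\Bim(R)$ be any representation.
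Then the canonical functor $\Hilb(\cC)\to\cC''=\Hilb(\cC)''$ is an equivalence.
The unit of $\cC$ need not be simple, provided $\alpha$ is faithful.
\end{thmalpha}

\noindent
It follows that $\Hilb(\cC)$ is always a bicommutant category over the factor $L(\mathbb F_\infty)$.
It is one over a hyperfinite factor if and only if $\cC$ has a bi-involutive representation over such a factor, as is the case when $\cC$ is amenable (Corollary~\ref{cor:existence}).
We do not know whether every $\cC$ has such a representation.
Countability cannot be dropped from Theorem~\ref{thm:A} (Remark~\ref{rem:uncountable}).

Our method uses neither semisimplicity nor rigidity.
Let $\Rep(\bbG)$ be the category of all unitary representations of a locally compact quantum group $\bbG$, and let $W$ be the regular representation.

\begin{thmalpha}\label{thm:B}
Let $\alpha:\Rep(\bbG)\to\Bim(R)$ be a normal representation such that both actions of $R$ on $\alpha(W)$ are faithful (when $R$ is a factor, this just says $\alpha(W)\neq0$).
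Then $\alpha$ has the double commutant property.
In particular, $\Rep(\bbG)$ is a bicommutant category.
\end{thmalpha}

\noindent
The last sentence was announced for discrete groups, and conjectured in general, by Henriques \cite{Hen25}.
For the forgetful functor to $\Hilb=\Bim(\bbC)$, the theorem amounts to two applications of De Ro's equivalence $\Rep(\bbG)\simeq\End_{\Rep(\hat\bbG)}(\Hilb)$ \cite{DR25}.
What is new here is that the representation is arbitrary.

The categories $\Hilb(\cC)$ and $\Rep(\bbG)$ both contain a tensor ideal $\cI$ that is equivalent, as a module category, to its dual $\Fun(\cI,\Hilb)$.
We call this a \emph{Frobenius ideal}.
It comes with a category $\Mult(\cI)$ of \emph{multipliers}, the right module endofunctors of $\cI$, and with a class of \emph{admissible} representations: those which are normal, faithful, and non-degenerate on $\cI$.
The precise definitions are in Section~\ref{sec:Frobenius}, and are guided by the following dictionary.

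\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{|c|c|}
\hline
an algebra $A$ with an ideal $I$ & a tensor category $\cT$ with an ideal $\cI$\\
the dual space $I^*$ & the category $\cI^\vee=\Fun(\cI,\Hilb)$\\
a Frobenius form, $I^*\cong I$ & a module equivalence $\cI^\vee\simeq\cI$\\
the left multipliers of $I$ & the category $\Mult(\cI)$\\
a faithful non-degenerate module & an admissible representation\\
\hline
\end{tabular}
\end{center}

\begin{thmalpha}\label{thm:C}
Let $\cT$ be a complete W*-tensor category with a Frobenius ideal $\cI$.
\begin{enumerate}[(a)]
\item For every admissible representation, the canonical functors $\cT'\to\cT'''$ and $\cT''\to\cT''''$ are equivalences.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item the functor $\lambda:\cT\to\Mult(\cI)$, $x\mapsto x\otimes-$, is an equivalence;
\item every admissible representation has the double commutant property;
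\item the representation of $\cT$ on $\cI$ has the double commutant property.
\end{enumerate}
\end{enumerate}
\end{thmalpha}

For $*$-algebras, the identity $A'=A'''$ is a formality, and one might hope that part (a) needs no hypothesis.
Henriques and Penneys point out in \cite[\S1]{HP23} that no formal argument is available for categories.
We show that the statement is false.

\begin{thmalpha}\label{thm:D}
There is a bi-involutive tensor category $\cS$, generated by one object, and for every $R$ a bi-involutive representation $\cS\to\Bim(R)$, such that none of the canonical functors $\cS'\to\cS'''$, $\cS''\to\cS''''$, $\ldots$ is an equivalence.
\end{thmalpha}

The algebraic prototypes of Theorem~\ref{thm:C} are the double centralizer theorems of Nesbitt and Thrall for Frobenius algebras \cite{NT46}, and of Etingof and Ostrik for finite tensor categories \cite{EO04}.
From \cite{HP17} we take two ideas: to build objects of the commutant out of coarse bimodules, and to control half-braidings by means of absorbing objects.
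Absorbing objects are also used in \cite{Hen17b}, where the solitons of a finite index conformal net are shown to form a bicommutant category.
To our knowledge, the idea of describing bicommutant categories intrinsically, through endofunctors of an absorbing ideal, is due to Henriques, Nivedita and Penneys (work in progress, cf.\ \cite{Niv24}).
The proof in \cite{HP17} rests on the factoriality of certain endomorphism algebras, which requires $\alpha$ to be full.
We replace it by a descent argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{W*-categories and bimodules}

We refer to \cite[\S2]{HP17} for dagger and bi-involutive tensor categories and for Connes fusion, and to \cite{GLR85,HNP24} for W*-categories.
Associators, unitors and the structure maps of tensor functors are unitary, and are suppressed from the notation.

A W*-category is \emph{complete} if it has countable direct sums and its projections split.
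Functors between W*-categories are understood to be normal dagger functors, and in a \emph{W*-tensor category} the product is normal in each variable.
A functor is \emph{dominant} if every object of its target is a summand of an object in its image.
An object $\Omega$ is a \emph{generator} if every object is a summand of $\Omega^{\oplus\bbN}$.
For a Hilbert space $L$, we write $y\cdot L$ for the corresponding multiple of an object $y$.
Every functor $F$ satisfies $F(y\cdot L)=F(y)\cdot L$, and acts on $\End(y\cdot L)=\End(y)\ot B(L)$ by $F\otimes\id$.

Call a W*-category \emph{separable} if it is equivalent to the category $\Mod(A)$ of left modules over a von Neumann algebra.
We use the following standard facts \cite{Rie74,HNP24}.
\begin{itemize}
\item[(W1)] The assignment $X\mapsto X\boxtimes_B-$ is an equivalence from $A$-$B$-bimodules to functors $\Mod(B)\to\Mod(A)$, and takes Connes fusion to composition.
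If $\cI$ is separable with generator $\Omega$, then $f\mapsto f(\Omega)$ is an equivalence $\Fun(\cI,\Hilb)\to\Mod(\End(\Omega))$.
\item[(W2)] A module is a generator if and only if it is faithful.
The functor $X\boxtimes_B-$ is dominant if and only if $A$ acts faithfully on $X$, and is faithful if and only if $B$ acts faithfully on $X$.
\item[(W3)] A functor out of a complete W*-category is faithful if and only if it kills no non-zero object.
\end{itemize}
By (W1), we may identify $\Bim(R)$ with the category $\End(\cM)$ of endofunctors of $\cM=\Mod(R)$.
We denote composition of functors by juxtaposition, and horizontal composition of natural transformations by $\otimes$.

\begin{lem}\label{lem:extend}
Let $X_1,X_2\in\End(\cM)$, and let $(m_i)$ be a family of objects such that every object of $\cM$ is a summand of some $m_i$.
Let $w_i:X_1m_i\to X_2m_i$ be unitaries.
Suppose that there are a faithful functor $F$ out of $\cM$ and a natural transformation $v:FX_1\to FX_2$ with $F(w_i)=v_{m_i}$ for all $i$.
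Then there is a unique natural unitary $w:X_1\to X_2$ with $w_{m_i}=w_i$.
\end{lem}

\begin{proof}
For any $h:m_i\to m_j$, the equation $X_2(h)w_i=w_jX_1(h)$ holds after applying $F$, so it holds.
Given an isometry $p:m\to m_i$, put $w_m:=X_2(p^*)w_iX_1(p)$.
By the above equation, this is independent of $p$, natural, and unitary.
Uniqueness is clear.
\end{proof}

\subsection{The commutant of a representation}

A representation $\alpha:\cT\to\End(\cM)$ makes $\cM$ into a left module category, with $x\act m:=\alpha(x)m$.
A \emph{module functor} between module categories is a functor $Z$ with natural unitaries $e^Z_{x,m}:Z(x\act m)\to x\act Zm$ that satisfy the first equation below, the \emph{hexagon axiom}.
The second equation defines the composite of two module functors:
\begin{equation}\label{eq:e}
e^Z_{x\otimes y,m}=(\id_x\act e^Z_{y,m})\circ e^Z_{x,y\act m},
\qquad
e^{Z_1Z_2}_{x,m}=e^{Z_1}_{x,Z_2m}\circ Z_1(e^{Z_2}_{x,m}).
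\end{equation}
The \emph{commutant} $\cT'$ is the category of module endofunctors of $\cM$, with the natural transformations that intertwine the maps $e$ as morphisms.
Under (W1), this is the unitary commutant of \cite[\S2.3]{HP17}.
It is a complete W*-tensor category, represented on $\cM$ by the forgetful functor.

An object of $\cT''$ is thus a functor $X\in\End(\cM)$ with unitaries $c^X_{Z,m}:XZm\to ZXm$, natural in $Z\in\cT'$ and in $m$.
In this notation, (\ref{eq:e}) reads
\begin{equation}\label{eq:c}
c^X_{Z_1Z_2,m}=Z_1(c^X_{Z_2,m})\circ c^X_{Z_1,Z_2m},
\qquad
c^{X_1X_2}_{Z,m}=c^{X_1}_{Z,X_2m}\circ X_1(c^{X_2}_{Z,m}).
\end{equation}
The tensor functor $\iota=\iota_\cT:\cT\to\cT''$ sends $x$ to $\alpha(x)$, with $c^{\iota(x)}_{Z,m}:=(e^Z_{x,m})^{-1}$.
If $\alpha$ is bi-involutive, then so is $\iota$ \cite[\S3]{HP17}.
Whether $\iota$ is an equivalence does not depend on that structure, nor on the positive structures of \cite{HP23}.

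The next lemma is a variant of an argument from \cite[\S5]{HP17}.
Let $\cA$ be any dagger tensor category represented on $\cM$.
Given $Z_1,Z_2\in\cA'$, a natural transformation $w:Z_1\to Z_2$ of the underlying functors, and $a\in\cA$, put
\[
\partial_aw:=(\id_a\otimes w)\circ e_a^{Z_1}-e_a^{Z_2}\circ(w\otimes\id_a).
\]
Then $w$ is a morphism of $\cA'$ if and only if $\partial_aw=0$ for all $a$.
The vanishing of $\partial_aw$ depends only on the isomorphism class of $a$.

\begin{lem}\label{lem:cancel}
\begin{enumerate}[(1)]
\item If $b\in\cA$ acts by a dominant functor and $\partial_bw=0=\partial_{a\otimes b}w$, then $\partial_aw=0$.
\item If $Z\in\cA'$ is dominant and $w\otimes\id_Z$ is a morphism of $\cA'$, then so is $w$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\partial_bw=0$, then (\ref{eq:e}) gives $\partial_{a\otimes b}w=(\id_a\otimes e_b^{Z_2})\circ(\partial_aw\otimes\id_b)$.
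It also gives $\partial_a(w\otimes\id_Z)=(\partial_aw\otimes\id_Z)\circ(\id_{Z_1}\otimes e^Z_a)$.
Both claims follow, because a natural transformation that vanishes on the image of a dominant functor is zero.
\end{proof}

\subsection{Iterated commutants}

Let $P:\cA\to\cB$ be a dagger tensor functor that is compatible with representations of $\cA$ and $\cB$ on $\cM$.
Restriction of half-braidings along $P$ is a faithful functor $P':\cB'\to\cA'$, which is an equivalence if $P$ is.
Directly from the definitions, we have
\begin{equation}\label{eq:triangle}
(QP)'=P'Q',\qquad P''\circ\iota_\cA=\iota_\cB\circ P,\qquad(\iota_\cA)'\circ\iota_{\cA'}=\id_{\cA'}.
\end{equation}

\begin{lem}\label{lem:iterate}
The following are equivalent: (1) the functor $r:=(\iota_\cA)':\cA'''\to\cA'$ is full; (2) $\iota_{\cA'}$ is an equivalence; (3) $\iota_{\cA''}$ is an equivalence.
\end{lem}

\begin{proof}
The functor $r$ is faithful and $r\iota_{\cA'}=\id$.
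Hence (1) and (2) are equivalent, and $\iota_{\cA'}$ is always fully faithful.
If (2) holds, then $(\iota_{\cA'})'$ is an equivalence, and so is its section $\iota_{\cA''}$.

Assume (3).
By the implication just proved, $\iota_{\cA'''}$ is an equivalence.
Given $X\in\cA'''$, we may therefore choose $Y$ with $(\iota_{\cA'})''X\cong\iota_{\cA'''}Y$.
Applying $r''$ and using (\ref{eq:triangle}) gives $X\cong\iota_{\cA'}(rY)$.
So $\iota_{\cA'}$ is essentially surjective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frobenius ideals}\label{sec:Frobenius}

Let $\cT$ be a complete W*-tensor category.
An \emph{ideal} is a full subcategory $\cI$ that is closed under countable direct sums, summands, and tensoring on either side by objects of $\cT$.
Its dual $\cI^\vee:=\Fun(\cI,\Hilb)$ is a left $\cT$-module category, via
\[
(x\act f)(y):=f(y\otimes x).
\]

\begin{defn}\label{def:Frobenius}
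A \emph{Frobenius ideal} is a separable ideal $\cI\subset\cT$, with generator $\Omega$ say, such that
\begin{itemize}
\item[(F1)] $x\otimes\Omega$ and $\Omega\otimes x$ are non-zero for every non-zero $x\in\cT$, and
\item[(F2)] there is an equivalence of left $\cT$-module categories $\Phi:\cI^\vee\to\cI$.
\end{itemize}
A representation $\alpha:\cT\to\Bim(R)$ is then called \emph{admissible} if it is normal and faithful, and both actions of $R$ on $\alpha(\Omega)$ are faithful.
\end{defn}

By (W2), the last condition says that $\Omega\act-$ is faithful and dominant.
None of these notions depends on the choice of generator.

\begin{defn}
A \emph{multiplier} of $\cI$ is a functor $X:\cI\to\cI$ with unitaries $\xi_{y,t}:X(y\otimes t)\to X(y)\otimes t$, natural in $y\in\cI$ and $t\in\cT$, such that
\begin{equation}\label{eq:xi}
\xi_{y,t\otimes t'}=(\xi_{y,t}\otimes\id_{t'})\circ\xi_{y\otimes t,t'}.
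\end{equation}
Multipliers, and the natural transformations that intertwine the maps $\xi$, form a tensor category $\Mult(\cI)$.
We write $\lambda:\cT\to\Mult(\cI)$ for the functor $x\mapsto\lambda_x:=x\otimes-$.
\end{defn}

\subsection{Unitary tensor categories}

Let $\cC$ be a semisimple rigid C*-tensor category whose set $\Irr(\cC)$ of representatives of simple objects is countable.
The category $\Hilb(\cC)$ has objects $\bigoplus_{x\in\Irr(\cC)}x\cdot H_x$, and its morphisms are the bounded families of operators between the Hilbert spaces $H_x$.
It is a complete bi-involutive W*-tensor category \cite{NY16,JP17}.

\begin{prop}\label{prop:UTC}
The category $\cT=\Hilb(\cC)$ is a Frobenius ideal in itself, and $\lambda:\cT\to\Mult(\cT)$ is an equivalence.
Every faithful normal representation of $\cT$ is admissible.
\end{prop}

\begin{proof}
We have $\cT\simeq\Mod(\ell^\infty(\Irr(\cC)))$.
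Choose a generator $\Omega$ that contains $1$ as a summand.
Then (F1) and the last assertion are clear.
The functor $\lambda$ is an equivalence, with inverse $X\mapsto X(1)$.

To check (F2), fix a faithful state $\tau$ on $\End(1)$.
The inner product $\tau(f^*g)$ turns $\Hom(1,-)$ into a functor $\cT\to\Hilb$.
Define
\[
\Psi:\cT\to\cT^\vee,\qquad\Psi(z):=\Hom(1,-\otimes z).
\]
The associator provides unitaries $\Psi(x\otimes z)\cong x\act\Psi(z)$, which make $\Psi$ a module functor.
For simple $y$ and $z$, the space $\Psi(z)(y)$ is one dimensional if $y\cong\overline z$, and is zero otherwise.
So $\Psi$ induces a bijection between the simple objects of $\cT$ and those of $\cT^\vee\simeq\Mod(\ell^\infty(\Irr(\cC)))$.
Being normal, it is an equivalence.
\end{proof}

\subsection{Locally compact quantum groups}

Let $\bbG=(M,\Delta)$ be a locally compact quantum group, and let $H=L^2M$.
A \emph{unitary representation} of $\bbG$ is a unitary $U\in M\ot B(H_U)$ with $(\Delta\otimes\id)U=U_{13}U_{23}$.
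From now on, the leg of $M$ is numbered $0$.
With the product $U\otimes T:=U_{01}T_{02}$, the unitary representations form a complete W*-tensor category $\Rep(\bbG)$.
We need only the following facts from \cite{KV03}; see also \cite[\S1]{DCDR}.
\begin{itemize}
\item[(Q1)] The regular representation $W\in M\ot B(H)$ satisfies $\Delta(a)=W^*(1\otimes a)W$.
Its two legs generate $M$ and the dual von Neumann algebra $\hat M$, respectively.
\item[(Q2)] There is a self-adjoint unitary $s\in B(H)$, a scalar multiple of the product of the two modular conjugations, with $sMs=M'$ and $s\hat Ms=\hat M'$.
The representation $V:=(1\otimes s)W(1\otimes s)\in M\ot\hat M'$ satisfies $\Delta^{\mathrm{op}}(a)=V(1\otimes a)V^*$.
\item[(Q3)] $M'\cap\hat M'=\bbC$.
\end{itemize}
(Our $V$ is the usual right regular unitary with its legs flipped.)
For a representation $U$, put $U^s:=(s\otimes1)U(s\otimes1)\in M'\ot B(H_U)$.
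Writing out $(\Delta\otimes\id)U$ by means of (Q1) and of (Q2), we get
\begin{equation}\label{eq:Fell1}
U_{12}W_{01}U_{12}^*=W_{01}U_{02},\qquad U_{12}^*V_{01}U_{12}=U_{02}V_{01}.
\end{equation}
Conjugating by $s$ on leg $1$ turns these into
\begin{equation}\label{eq:Fell2}
U^s_{12}V_{01}(U^s_{12})^*=V_{01}U_{02},\qquad(U^s_{12})^*W_{01}U^s_{12}=U_{02}W_{01}.
\end{equation}
By (\ref{eq:Fell1}), the operator $U$ on $H\otimes H_U$ is a unitary morphism
\[
F_U:W\cdot H_U\to W\otimes U,
\]
and it is natural in $U$.
Let $\cI\subset\Rep(\bbG)$ consist of the summands of multiples of $W$.
By (Q1), it is equivalent to $\Mod(\hat M)$, and $\End(W)=\hat M'$.

\begin{prop}\label{prop:QGFrobenius}
The subcategory $\cI\subset\Rep(\bbG)$ is a Frobenius ideal.
\end{prop}

\begin{proof}
By (\ref{eq:Fell1}) and (\ref{eq:Fell2}), both $W\otimes U$ and $U\otimes W$ are isomorphic to $W\cdot H_U$.
So $\cI$ is an ideal, and (F1) holds.

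Each $f\in\cI^\vee$ gives a normal representation of $\hat M'$ on $f(W)$, and we put $\Phi(f):=(\id\otimes f)(V)$.
This is the composite of the equivalences $\cI^\vee\simeq\Mod(\hat M')\simeq\Mod(\hat M)\simeq\cI$ given by (W1), (Q2) and (Q1).
The representation $\Phi(U\act f)$ lives on $f(W\otimes U)$.
Consider the natural unitary
\[
f(W\otimes U)\xrightarrow{\,f(F_U^*)\,}f(W)\otimes H_U\xrightarrow{\,\text{flip}\,}H_U\otimes f(W).
\]
By (\ref{eq:Fell1}), its first arrow carries $\Phi(U\act f)$ to
\[
(\id\otimes f\otimes\id)(U_{12}^*V_{01}U_{12})=U_{02}\Phi(f)_{01}.
\]
The composite is therefore a morphism $\Phi(U\act f)\to U\otimes\Phi(f)$.
The hexagon axiom holds because $F_{U\otimes T}^*=T_{13}^*U_{12}^*$.
\end{proof}

The next proposition is close to results of De Ro, and of De Commer and De Ro, on equivariant correspondences \cite{DR25,DCDR}.
We give a direct proof.

\begin{prop}\label{prop:QGMult}
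The functor $\lambda:\Rep(\bbG)\to\Mult(\cI)$ is an equivalence.
\end{prop}

\begin{proof}
Let $(X,\xi)$ be a multiplier, and let $E_X$ be the Hilbert space of $X(W)$.
We attach to $X$ the \emph{triple} consisting of
\[
W^X:=X(W),\qquad Z^X_U:=\xi_{W,U}\circ X(F_U)\quad(U\in\Rep(\bbG)),\qquad V^X:=(\id\otimes X)(V).
\]
Here, $W^X$ and $V^X$ are representations of $\bbG$ on $E_X$, and $Z_U^X$ is a unitary on $E_X\otimes H_U$.
Since $W$ is a generator, natural transformations $X_1\to X_2$ correspond to operators $E_{X_1}\to E_{X_2}$ that intertwine $W^{X_i}$ and $V^{X_i}$.
Such a transformation is compatible with $\xi$ exactly when the operator also intertwines the $Z_U^{X_i}$.
So morphisms of multipliers are the same as intertwiners of triples.

For $X=\lambda_T$, we identify $E_X$ with $H\otimes H_T$ by the flip, and the triple is $(T_{02}W_{01},\,U_{13},\,V_{01})$.
The operator $T^s_{12}$ commutes with $U_{13}$.
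By (\ref{eq:Fell2}), it carries this triple to
\[
\Sigma(T):=(W_{01},\ U_{13},\ V_{01}T_{02}).
\]
By (Q3), an operator $H\otimes H_T\to H\otimes H_{T'}$ that intertwines the first two components has the form $1\otimes t$.
It intertwines the third if and only if $t$ is a morphism $T\to T'$, in which case it corresponds to $\lambda_t$.
Thus $\lambda$ is fully faithful.

It remains to show that the triple of any multiplier $X$ is isomorphic to some $\Sigma(T)$.
Write $\Pi(X)$ for its first two components.
We have just seen that $\Pi(\id)$ is irreducible and that $\Pi(\lambda_T)\cong\Pi(\id)\cdot H_T$.
More generally,
\begin{equation}\label{eq:Pi}
\Pi(X\lambda_T)\cong\Pi(X)\cdot H_T.
\end{equation}
Indeed, the unitary $j:=T^s\circ\text{flip}:T\otimes W\to W\cdot H_T$ satisfies $(j\otimes\id_U)(\id_T\otimes F_U)=(F_U)_{13}(j\otimes\id_{H_U})$.
Applying $X$ to this equation and using the naturality of $\xi$, we see that $X(j)$ implements (\ref{eq:Pi}).
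Now, $\xi_{W,-}$ is an isomorphism of multipliers $X\lambda_W\cong\lambda_{X(W)}$ by (\ref{eq:xi}).
Hence $\Pi(X)\cdot H\cong\Pi(\id)\cdot E_X$, and $\Pi(X)$ is a multiple of $\Pi(\id)$ by irreducibility.

We may therefore assume that $E_X=H\otimes L$, $W^X=W_{01}$ and $Z^X_U=U_{13}$.
Then $V^X\in M\ot\hat M'\ot B(L)$.
For $b\in\hat M'$, the naturality of $\xi$ gives
\[
(Z_U^X)^*(X(b)\otimes1)Z^X_U=(X\otimes\id)\big(U^*(b\otimes1)U\big).
\]
Together with (\ref{eq:Fell1}), this yields $U_{13}^*V^X_{012}U_{13}=U_{03}V^X_{012}$.
As $V_{01}$ satisfies the same relation, $V_{01}^*V^X_{012}$ commutes with every $U_{13}$.
Taking $U=W$, we find that it lies in $M\ot(M'\cap\hat M')\ot B(L)$.
So $V^X_{012}=V_{01}T_{02}$ for a unitary $T\in M\ot B(L)$.
Finally, we apply $\Delta$ to leg $0$, and call the resulting legs $0$ and $0'$:
\[
V_{01}V_{0'1}\,((\Delta\otimes\id)T)_{00'2}=V_{01}T_{02}V_{0'1}T_{0'2}=V_{01}V_{0'1}T_{02}T_{0'2}.
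\]
Thus $T$ is a representation, and the triple of $X$ is $\Sigma(T)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutant of a category with a Frobenius ideal}

In this section, $\cT$ is a complete W*-tensor category, $\cI$ is a Frobenius ideal with generator $\Omega$, and $\alpha$ is an admissible representation on $\cM=\Mod(R)$.
Note that $\iota:\cT\to\cT''$ is faithful, since $\alpha$ is.

\subsection{Constructing objects in \texorpdfstring{$\cT'$}{T'}}

Let $K:\cM\to\Hilb$ be the forgetful functor.
For $m\in\cM$, the `matrix coefficient' $y\mapsto K(y\act m)$ is an object of $\cI^\vee$, and we define
\[
G:\cM\to\cI,\qquad Gm:=\Phi\big(K(-\act m)\big).
\]

\begin{lem}\label{lem:G}
The functor $G$ is a faithful and dominant module functor.
\end{lem}

\begin{proof}
We have $K(y\act(x\act m))=K((y\otimes x)\act m)$, so $m\mapsto K(-\act m)$ is a module functor, and so is $G$.
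If $Gm=0$ then $\Omega\act m=0$, and hence $m=0$.
Thus $G$ is faithful by (W3).
Under (W1), the object $K(-\act L^2R)$ corresponds to the $\End(\Omega)$-module $\alpha(\Omega)$, which is faithful because $\alpha$ is.
So $G(L^2R)$ is a generator by (W2), and $G$ is dominant.
\end{proof}

Write $g_{x,m}:G(x\act m)\to x\otimes Gm$ for the structure maps of $G$.
For $k\in\cM$, the functor $-\act k:\cI\to\cM$ is a module functor, whose structure maps are identities.
Composing it with $G$, we get an object
\[
Y_k\in\cT',\qquad Y_km:=Gm\act k,\qquad e^{Y_k}_{x,m}=g_{x,m}\act\id_k,
\]
which depends functorially on $k$.

\begin{rem}
For $\cT=\Hilb(\cC)$, the bimodule underlying $Y_k$ is $\bigoplus_{x\in\Irr(\cC)}\alpha(x)\boxtimes\Lambda\boxtimes\alpha(\overline x)$, where $\Lambda=k\otimes L^2R$ is coarse.
This is the bimodule $\Delta(\Lambda)$ of \cite[\S4.1]{HP17}.
\end{rem}

\begin{lem}\label{lem:ZY}
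For $Z\in\cT'$, the maps $e^Z_{Gm,k}:Z(Gm\act k)\to Gm\act Zk$ form a unitary isomorphism $ZY_k\to Y_{Zk}$ in $\cT'$.
\end{lem}

\begin{proof}
The hexagon axiom for $Z$ says that $e^Z_{-,k}:Z(-\act k)\to(-\act Zk)$ is a morphism of module functors $\cI\to\cM$.
Precompose it with $G$.
\end{proof}

\subsection{The ideal absorbs the bicommutant}

Put $\tilde G:=\iota G:\cM\to\cT''$.
The object $Gm\act k$ can be read either as $Y_k$ applied to $m$, or as $\tilde Gm$ applied to $k$.
Exchanging the two readings is the main step of the proof.

\begin{prop}\label{prop:u}
For $X\in\cT''$ and $m\in\cM$, the maps
\[
(u_{X,m})_k:=c^X_{Y_k,m}:X(Gm\act k)\to G(Xm)\act k
\]
form a unitary isomorphism $u_{X,m}:X\otimes\tilde Gm\to\tilde G(Xm)$ in $\cT''$.
These isomorphisms are natural in $X$ and $m$, and satisfy
\begin{equation}\label{eq:u}
u_{X_1X_2,m}=u_{X_1,X_2m}\circ(\id_{X_1}\otimes u_{X_2,m}),\qquad u_{\iota(x),m}=\iota(g_{x,m})^{-1}.
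\end{equation}
\end{prop}

\begin{proof}
The maps are natural in $k$, because $k\mapsto Y_k$ is a functor to $\cT'$ and $c^X$ is natural.
We must check that they intertwine the half-braidings with any $Z\in\cT'$.
Evaluated at $k$, the half-braiding of $X\otimes\tilde Gm$ is $c^X_{Z,Y_km}\circ X(e^Z_{Gm,k})^{-1}$, and that of $\tilde G(Xm)$ is $(e^Z_{GXm,k})^{-1}$.
We compute
\begin{align*}
Z(c^X_{Y_k,m})\circ c^X_{Z,Y_km}\circ X(e^Z_{Gm,k})^{-1}
&=c^X_{ZY_k,m}\circ X(e^Z_{Gm,k})^{-1}\\
&=(e^Z_{GXm,k})^{-1}\circ c^X_{Y_{Zk},m},
\end{align*}
using first (\ref{eq:c}), and then the naturality of $c^X$ with respect to the isomorphism of Lemma~\ref{lem:ZY}.
This is the required identity.

Naturality in $m$ is that of $c^X_{Y_k}$.
Naturality in $X$ holds because morphisms of $\cT''$ intertwine the half-braidings with $Y_k$.
The first equation in (\ref{eq:u}) is the second one in (\ref{eq:c}), and the second is the definition of $c^{\iota(x)}_{Y_k}$.
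\end{proof}

Next, we show that an object of $\cT''$ is determined by the way it multiplies $\cI$.

\begin{prop}\label{prop:descent}
Let $X_1,X_2\in\cT''$.
Let $w_y:X_1\otimes\iota(y)\to X_2\otimes\iota(y)$ be unitaries in $\cT''$, natural in $y\in\cI$, such that $w_{y\otimes t}=w_y\otimes\id_{\iota(t)}$ for all $t\in\cT$.
Then $X_1\cong X_2$ in $\cT''$.
\end{prop}

\begin{proof}
The components of $w_\Omega$ are unitaries $(w_\Omega)_k:X_1(\Omega\act k)\to X_2(\Omega\act k)$.
A priori, they need not be natural with respect to all morphisms $\Omega\act k\to\Omega\act k'$.
To see that they are, we compare them with the maps
\[
v_m:=u_{X_2,m}\circ w_{Gm}\circ u_{X_1,m}^{-1}:\tilde G(X_1m)\to\tilde G(X_2m),
\]
which are natural in $m\in\cM$.
Writing $g$ for $\iota(g_{\Omega,k})$, we have
\begin{align*}
\tilde G\big((w_\Omega)_k\big)
&=u_{X_2\iota(\Omega),k}\circ(w_\Omega\otimes\id_{\tilde Gk})\circ u_{X_1\iota(\Omega),k}^{-1}\\
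&=u_{X_2,\Omega\act k}\circ(\id_{X_2}\otimes g^{-1})\circ w_{\Omega\otimes Gk}\circ(\id_{X_1}\otimes g)\circ u_{X_1,\Omega\act k}^{-1}\\
&=v_{\Omega\act k}.
\end{align*}
The first equality is the naturality of $u$ in its first variable.
The second uses (\ref{eq:u}) and the hypothesis on $w_{y\otimes t}$, and the third is the naturality of $w_y$.

The functor $\tilde G$ is faithful and $\Omega\act-$ is dominant.
Lemma~\ref{lem:extend} therefore provides a natural unitary $w:X_1\to X_2$ with $w\otimes\id_{\iota(\Omega)}=w_\Omega$.
It is a morphism of $\cT''$ by Lemma~\ref{lem:cancel}(2).
\end{proof}

\subsection{The regular representation}

We now specialize to the \emph{regular representation}, where $\cM=\cI$ and $x\act m=x\otimes m$.
For $t\in\cT$, the functor $\rho_t:=-\otimes t$ is then an object of $\cT'$.

\begin{lem}\label{lem:regular}
The object $\Omega\otimes\Omega$ is a generator of $\cI$, and the regular representation is admissible.
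\end{lem}

\begin{proof}
If $\Omega\otimes\Omega$ were not a generator, then by (W2) some non-zero $f\in\cI^\vee$ would vanish on it.
Then $\Omega\act f=0$, and so $\Omega\otimes\Phi(f)=0$, contradicting (F1).
In particular, $\Omega\otimes-$ is dominant.
That functor and the representation itself are faithful by (F1) and (W3).
\end{proof}

For the same reasons, $\rho_\Omega$ is faithful and dominant.

\begin{prop}\label{prop:regular}
For the regular representation, the functor $P:\cT''\to\Mult(\cI)$ given by $\xi_{y,t}:=c^X_{\rho_t,y}$ is an equivalence, and $P\iota=\lambda$.
\end{prop}

\begin{proof}
It is clear that $P$ is faithful and that $P\iota=\lambda$.
For $Z\in\cT'$, the maps $e^Z_{-,\Omega}$ give an isomorphism $Z\rho_\Omega\cong\rho_{Z\Omega}$ in $\cT'$.
So $P$ is full, by Lemma~\ref{lem:cancel}(1) with $a=Z$ and $b=\rho_\Omega$.

Let $(X,\xi)$ be a multiplier.
For $Z\in\cT'$ and $a,b\in\cI$, define $c_{Z;a,b}$ to be the composite
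\[
XZ(a\otimes b)\xrightarrow{X(e^Z)}X(a\otimes Zb)\xrightarrow{\ \xi\ }Xa\otimes Zb\xrightarrow{(e^Z)^{-1}}Z(Xa\otimes b)\xrightarrow{Z(\xi^{-1})}ZX(a\otimes b).
\]
It is natural in $Z$.
By (\ref{eq:xi}) and the naturality of $\xi$, it satisfies
\begin{equation}\label{eq:crho}
c_{\rho_t;a,b}=\xi_{a\otimes b,t},\qquad c_{\rho_tZ;a,b}=(c_{Z;a,b}\otimes\id_t)\circ\xi_{Z(a\otimes b),t}.
\end{equation}

We claim that $\rho_\Omega Z\cong\rho_d$ in $\cT'$, for some $d\in\cI$.
Choose $f\in\cI^\vee$ with $\Phi(f)\cong\Omega$.
By the hexagon axiom, the maps
\[
f(e^Z_{y,m}):(m\act fZ)(y)=fZ(y\otimes m)\to f(y\otimes Zm)=(Zm\act f)(y)
\]
form an isomorphism between the module functors $m\mapsto m\act fZ$ and $m\mapsto Zm\act f$ from $\cI$ to $\cI^\vee$.
Composing with $\Phi$ gives an isomorphism $\eta:\rho_\Omega Z\to\rho_d$ with $d:=\Phi(fZ)$, as claimed.

Naturality with respect to $\eta$, combined with (\ref{eq:crho}), now gives
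\[
\rho_\Omega(c_{Z;a,b})=v_{a\otimes b},\qquad\text{where}\quad v_m:=\eta_{Xm}^{-1}\circ\xi_{m,d}\circ X(\eta_m)\circ\xi_{Zm,\Omega}^{-1}.
\]
Since $v_m$ is natural in $m$, Lemma~\ref{lem:extend} shows that the $c_{Z;a,b}$ are the components of a natural unitary $c_Z:XZ\to ZX$.
It suffices to check the hexagon axiom on objects $a\otimes b$.
There, the naturality of $c_{Z_1}$ gives
\[
c_{Z_1,Z_2(a\otimes b)}=Z_1X(e^{Z_2}_{a,b})^{-1}\circ c_{Z_1;a,Z_2b}\circ XZ_1(e^{Z_2}_{a,b}).
\]
When this is composed with $Z_1(c_{Z_2;a,b})$, the factors $Z_1X(e^{Z_2}_{a,b})^{\pm1}$ and $Z_1(\xi_{a,Z_2b})^{\pm1}$ cancel, leaving $c_{Z_1Z_2;a,b}$.
So $(X,c)$ is an object of $\cT''$, and $P(X,c)=(X,\xi)$ by (\ref{eq:crho}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) By Lemma~\ref{lem:iterate}, it is enough to show that the restriction functor $\cT'''\to\cT'$ is full.
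Let $w$ be a natural transformation between two objects of $\cT'''$ such that $\partial_{\iota(x)}w=0$ for all $x\in\cT$.
Choose $m$ so that $Gm$ contains $\Omega$; then $\tilde Gm$ acts by a dominant functor.
For any $X\in\cT''$, we have $X\otimes\tilde Gm\cong\iota(GXm)$ by Proposition~\ref{prop:u}.
Hence $\partial_Xw=0$ by Lemma~\ref{lem:cancel}(1).

(b) The implication (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:regular}, and (iii)$\Rightarrow$(i) is Proposition~\ref{prop:regular}.
Assume (i), and fix an admissible representation.
We already know that $\iota$ is faithful.
\medskip

\noindent{\it $\bullet$ The functor $\iota$ is full:}\medskip

Let $\phi:\iota(x_1)\to\iota(x_2)$ be a morphism in $\cT''$.
By the naturality of $u$ and (\ref{eq:u}),
\[
\phi\otimes\id_{\tilde Gm}=\iota\big(g_{x_2,m}\circ G(\phi_m)\circ g_{x_1,m}^{-1}\big).
\]
Every $y\in\cI$ is a summand of some $Gm$.
So $\phi\otimes\id_{\iota(y)}=\iota(\psi_y)$ for some $\psi_y:x_1\otimes y\to x_2\otimes y$.
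As $\iota$ is faithful, $\psi_y$ is natural in $y$ and satisfies $\psi_{y\otimes t}=\psi_y\otimes\id_t$.
In other words, $\psi$ is a morphism of multipliers.
By (i), there is an $h:x_1\to x_2$ with $\psi_y=h\otimes\id_y$.
Then $(\phi-\iota(h))\otimes\id_{\iota(\Omega)}=0$, and $\phi=\iota(h)$ because $\Omega\act-$ is dominant.
\medskip

\noindent{\it $\bullet$ The functor $\iota$ is essentially surjective:}\medskip

We may now regard $\cT$ as a full subcategory of $\cT''$.
Let $X\in\cT''$.
If $y$ is a summand of $Gm$, then $X\otimes y$ is a summand of $G(Xm)$ by Proposition~\ref{prop:u}, and so is isomorphic to an object of $\cI$.
Thus $X\otimes-$ restricts to a normal functor $\cI\to\cI$, which the associator of $\cT''$ turns into a multiplier.
By (i) and polar decomposition, that multiplier is unitarily isomorphic to $\lambda_x$ for some $x\in\cT$.
Such an isomorphism is precisely a family $w_y:X\otimes\iota(y)\to\iota(x)\otimes\iota(y)$ as in Proposition~\ref{prop:descent}.
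Hence $X\cong\iota(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the unit is simple, then it is a summand of $\overline x\otimes x$ for every $x\neq0$, so $\alpha$ is automatically faithful.
In either case, $\alpha$ extends to a faithful normal representation
\[
\textstyle\Hilb(\cC)\to\Bim(R),\qquad\bigoplus_xx\cdot H_x\mapsto\bigoplus_x\alpha(x)\cdot H_x.
\]
As in \cite[Lem.\,6.1]{HP17}, a unitary half-braiding with $\cC$ extends uniquely, by taking direct sums, to one with $\Hilb(\cC)$, and morphisms remain morphisms.
So $\Hilb(\cC)'=\cC'$ and $\Hilb(\cC)''=\cC''$.
The result follows from Proposition~\ref{prop:UTC} and Theorem~\ref{thm:C}.
\end{proof}

\begin{cor}\label{cor:existence}
Let $\cC$ be a unitary tensor category with countably many isomorphism classes of simple objects.
Then $\Hilb(\cC)$ is a bicommutant category over $R$ if and only if $\cC$ has a bi-involutive representation in $\Bim(R)$.
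This always holds for $R=L(\mathbb F_\infty)$.
If $\cC$ is amenable, it holds for the hyperfinite $\mathrm{II}_1$ factor.
\end{cor}

\begin{proof}
A bi-involutive structure on a representation of $\cC$ extends to $\Hilb(\cC)$ by taking direct sums, so the first claim follows from Theorem~\ref{thm:A}.
There is a fully faithful representation of $\cC$ over $L(\mathbb F_\infty)$ by \cite{BHP12}, and in the amenable case over the hyperfinite $\mathrm{II}_1$ factor by \cite{HY00}.
Fully faithful representations are bi-involutive by \cite[Thm.\,A]{HP23}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $U\neq0$, then $\alpha(W)\boxtimes\alpha(U)\cong\alpha(W)\cdot H_U\neq0$.
So $\alpha$ is faithful by (W3), and hence admissible.
It has the double commutant property by Propositions~\ref{prop:QGFrobenius} and \ref{prop:QGMult} and Theorem~\ref{thm:C}.

The conjugate of a representation $U$ is obtained by applying the unitary antipode to its first leg, and the transposition $B(H_U)\to B(\overline{H_U})$ to its second leg.
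This makes $\Rep(\bbG)$ a bi-involutive tensor category, with coherence maps inherited from $\Hilb$.
For any hyperfinite factor $R$, the representation $U\mapsto L^2R\cdot H_U$ is then bi-involutive and satisfies our hypotheses.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutants that are not their own bicommutants}

Let $L:=\ell^2(\bbN)$.
Let $\cS\subset\Hilb$ be the category whose objects are the $L^{\otimes n}$, $n\ge0$, and whose morphisms are the linear combinations of permutations of the tensor factors.
(There are no non-zero morphisms between distinct objects.)
The standard basis identifies $\overline L$ with $L$, so $\cS$ inherits the bi-involutive structure of $\Hilb$.
We use the bi-involutive representation
\[
\alpha:\cS\to\Bim(R),\qquad\alpha(L^{\otimes n}):=L^2R\cdot L^{\otimes n}.
\]
Let $\Gamma$ be the unitary group of $L$, regarded as an abstract group.
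We will need the following known result.

\begin{thm}[Kirillov, Olshanski, Tsankov]\label{thm:KOT}
Every unitary representation of $\Gamma$ on a separable Hilbert space is a direct sum of irreducible ones.
Each of these occurs in $L^{\otimes k}\otimes\overline L{}^{\otimes l}$ for exactly one pair $(k,l)$.
\end{thm}

\noindent
For strongly continuous representations, this is due to Kirillov and Olshanski \cite{Kir73,Ols78}; see also \cite[\S3]{Nee13}.
Continuity is automatic by \cite[Thm.\,1]{Tsa13}.

Let $X$ be a bimodule with a unitary action of $\Gamma$ by bimodule maps.
Let $\theta_X$ act by $(-1)^l$ on the isotypic components of type $(k,l)$.
This is a unitary bimodule map, natural with respect to equivariant maps.
Each isotypic component is the tensor product of a bimodule with an irreducible representation of $\Gamma$, and the types $(k,l)$ add under tensor product.
Therefore
\begin{equation}\label{eq:theta}
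\theta_{X_1\boxtimes X_2}=\theta_{X_1}\boxtimes\theta_{X_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma~\ref{lem:iterate} and induction, it is enough to show that the restriction functor $r:\cS'''\to\cS'$ is not full.
\medskip

\noindent{\it $\bullet$ The commutant:}\medskip

A half-braiding on a bimodule $Z$ is determined by its component at $L$, which is a unitary $u=(u_{ij})\in\End(Z)\ot B(L)$.
Its component at $L^{\otimes n}$ is $u_{0n}\cdots u_{01}$.
The only constraint on $u$ is naturality with respect to permutations, which says that $u_{01}$ commutes with $u_{02}$.
In that case, $u_{01}$ also commutes with $u_{02}^{-1}=u_{02}^*$.
So $\cS'$ consists of the pairs $(Z,u)$ for which the $u_{ij}$ generate an abelian von Neumann algebra.
The tensor product of $(Z_1,u)$ and $(Z_2,v)$ is $Z_1\boxtimes Z_2$, with the product of the matrices $(u_{ij}\boxtimes\id)$ and $(\id\boxtimes v_{ij})$.
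\medskip

\noindent{\it $\bullet$ A new object of the bicommutant:}\medskip

For an abelian von Neumann algebra $D$, the map $u\mapsto u^c:=(u_{ij}^*)$ on $D\ot B(L)$ is pointwise complex conjugation of matrix valued functions.
It preserves products and unitarity.
A morphism of $\cS'$ intertwines the unitaries $u$, hence also their adjoints, hence also the $u^c$.
Moreover, for a tensor product as above, the entries of both matrices lie in a common abelian algebra.
It follows that $(Z,u)\mapsto(Z,u^c)$ is a tensor functor $\cS'\to\cS'$ that does not change the underlying bimodules.
Restricting the half-braiding of $\iota(L)$ along that functor, we get a second object $L^c\in\cS''$ with underlying bimodule $\alpha(L)$.
\medskip

\noindent{\it $\bullet$ A new object of the triple commutant:}\medskip

Each $g\in\Gamma$ gives an object $Z_g:=(L^2R,1\otimes g)\in\cS'$, and $Z_g\otimes Z_h=Z_{gh}$.
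For $X\in\cS''$, the formula $\pi_X(g):=(c^X_{Z_g})^{-1}$ therefore defines a unitary action of $\Gamma$ on $X$ by bimodule maps.
Morphisms of $\cS''$ are equivariant, and $\pi_{X_1\otimes X_2}=\pi_{X_1}\boxtimes\pi_{X_2}$.
By (\ref{eq:theta}), the maps $\theta_X$ form a unitary half-braiding of $L^2R$ with $\cS''$.
Call the resulting object $\Theta\in\cS'''$.

The group $\Gamma$ acts on $\iota(L)$ by a multiple of $L$, and on $L^c$ by a multiple of $\overline L$.
Hence
\[
\theta_{\iota(L)}=\id\qquad\text{and}\qquad\theta_{L^c}=-\id.
\]
By the first equation, $\id_{L^2R}$ is a morphism $r(\Theta)\to r(1)$.
By the second, it is not a morphism $\Theta\to1$.
\end{proof}

\begin{rem}\label{rem:uncountable}
The same construction shows that, with our standing convention that Hilbert spaces are separable, Theorem~\ref{thm:A} fails for uncountable $\Irr(\cC)$.
Take $\cC=\Vec[\Gamma]$, with its forgetful functor to $\Hilb$.
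Then $\cC'$ is the category of unitary representations of $\Gamma$, and $\theta$ defines a one dimensional object of $\cC''$.
If it were a direct sum of objects $\iota(g)$, it would be a single one.
Evaluating its half-braiding at $L$ would give $g=1$, which contradicts $\theta_{\overline L}=-\id$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\footnotesize
\begin{thebibliography}{Hen17b}

\bibitem[BHP12]{BHP12} A.~Brothier, M.~Hartglass and D.~Penneys, \emph{Rigid C*-tensor categories of bimodules over interpolated free group factors}, J. Math. Phys. \textbf{53} (2012), 123525.

\bibitem[DCDR]{DCDR} K.~De~Commer and J.~De~Ro, \emph{Approximation properties for dynamical W*-correspondences}, arXiv:2308.05024.

\bibitem[DR25]{DR25} J.~De~Ro, \emph{Equivariant Eilenberg--Watts theorems for locally compact quantum groups}, arXiv:2510.06206.

\bibitem[EO04]{EO04} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

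\bibitem[GLR85]{GLR85} P.~Ghez, R.~Lima and J.~E. Roberts, \emph{W*-categories}, Pacific J. Math. \textbf{120} (1985), 79--109.

\bibitem[Hen17a]{Hen17a} A.~Henriques, \emph{What Chern--Simons theory assigns to a point}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017), arXiv:1503.06254.

\bibitem[Hen17b]{Hen17b} A.~Henriques, \emph{Bicommutant categories from conformal nets}, arXiv:1701.02052.

\bibitem[Hen25]{Hen25} A.~Henriques, \emph{Bicommutant categories}, abstract of a plenary talk at the conference Hopf25, 25 April 2025.

\bibitem[HNP24]{HNP24} A.~Henriques, Nivedita and D.~Penneys, \emph{Complete W*-categories}, arXiv:2411.01678.

\bibitem[HP17]{HP17} A.~Henriques and D.~Penneys, \emph{Bicommutant categories from fusion categories}, Selecta Math. (N.S.) \textbf{23} (2017), 1669--1708, arXiv:1511.05226.

\bibitem[HP23]{HP23} A.~Henriques and D.~Penneys, \emph{Representations of fusion categories and their commutants}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No.~38, arXiv:2004.08271.

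\bibitem[HY00]{HY00} T.~Hayashi and S.~Yamagami, \emph{Amenable tensor categories and their realizations as AFD bimodules}, J. Funct. Anal. \textbf{172} (2000), 19--75.

\bibitem[JP17]{JP17} C.~Jones and D.~Penneys, \emph{Operator algebras in rigid C*-tensor categories}, Comm. Math. Phys. \textbf{355} (2017), arXiv:1611.04620.

\bibitem[Kir73]{Kir73} A.~A. Kirillov, \emph{Representations of the infinite-dimensional unitary group}, Dokl. Akad. Nauk SSSR \textbf{212} (1973), 288--290.

\bibitem[KV03]{KV03} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[Nee13]{Nee13} K.-H. Neeb, \emph{Unitary representations of unitary groups}, arXiv:1308.1500.

\bibitem[Niv24]{Niv24} Nivedita, \emph{Towards models for 2-Hilb and 3-Hilb as targets for functorial field theories}, talk on joint work with A.~Henriques and D.~Penneys, University of Hertfordshire, 8 November 2024.

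\bibitem[NT46]{NT46} C.~Nesbitt and R.~M. Thrall, \emph{Some ring theorems with applications to modular representations}, Ann. of Math. \textbf{47} (1946), 551--567.

\bibitem[NY16]{NY16} S.~Neshveyev and M.~Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. \textbf{345} (2016), 385--434.

\bibitem[Ols78]{Ols78} G.~I. Olshanski, \emph{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$ and the corresponding motion groups}, Funct. Anal. Appl. \textbf{12} (1978), 185--195.

\bibitem[Rie74]{Rie74} M.~A. Rieffel, \emph{Morita equivalence for C*-algebras and W*-algebras}, J. Pure Appl. Algebra \textbf{5} (1974), 51--96.

\bibitem[Tsa13]{Tsa13} T.~Tsankov, \emph{Automatic continuity for the unitary group}, Proc. Amer. Math. Soc. \textbf{141} (2013), arXiv:1109.1200.

\end{thebibliography}}

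\end{document}
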